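# On the divergence of viscous splitting for hyperbolic systems of conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article shows that viscous splitting, or periodic mollification, can diverge for a strictly hyperbolic system with data of arbitrarily small total variation, although no shock forms between two mollifications. Vanishing viscosity diverges in the same way once the viscosity is modulated periodically in time, however weakly. We also show that the Bianchini–Bressan estimate does not extend to time-dependent viscosities for gas dynamics.

## 1 Introduction

This article concerns approximations of a strictly hyperbolic system

$$U_t+f(U)_x=0,\qquad U(0,\cdot)=\bar U, \tag{1}$$

by equations in which convection and diffusion run on different clocks,

$$U_t+a(t/h)f(U)_x=\varepsilon\, b(t/h)U_{xx},\qquad U(0,\cdot)=\bar U. \tag{2}$$

Here $a,b\ge0$ are $1$-periodic with mean one. For $a=b=1$ and $\bar U$ of small total variation, Bianchini and Bressan [5] proved that $\mathrm{TV}(U(t))\le C\,\mathrm{TV}(\bar U)$ and that the solutions converge as $\varepsilon\to0$. A time change extends this to $a=b$. BV bounds are also known for the semidiscrete upwind scheme [3], for Jin–Xin relaxation [4] and for viscosity matrices commuting with $Df$ [11].

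If $a$ and $b$ are switched on alternately, (2) becomes viscous splitting. One solves (1) classically between the times $t_k=kh$ and, before a shock forms, restarts from

$$U(t_k)=J_h*U(t_k-),$$

where $J_h$ is a mollifier. For scalar and weakly coupled equations there is a well developed convergence theory of splitting [12]. For general systems, Bressan [6, Section 3, item 8] states the expectation that these *periodic mollifications* converge to an admissible solution, and lists BV bounds and convergence as unproved. The nearest negative result we know is due to Baiti, Bressan and Jenssen [1]. There a shock resonates with the grid of the Godunov scheme and produces large total variation; convergence is left undecided.

No grid is present in (2). Nevertheless, we give one $5\times5$ system with cubic flux for which *every pair of distinct clocks diverges* for suitable data of arbitrarily small variation (Theorem 8). The approximations stay smooth, and their local $L^1$ norms grow exponentially in $1/\varepsilon$. This covers:

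- periodic mollification with equal steps and any sufficiently narrow Gaussian kernel;
- periodic mollification with one fixed Gaussian kernel and steps that vary by an arbitrarily small percentage;
- the viscosity $\varepsilon(1+\sigma\sin(2\pi t/h))$, for any $0<\sigma<1$.

Thus small data and the absence of shocks between restarts do not ensure convergence. In the first item, how narrow the kernel must be depends on the size of the data. We do not treat a fixed kernel with equal steps and a smallness threshold depending on that kernel. Our system is also not a physical one, and it is not genuinely nonlinear. For genuinely nonlinear systems, including gas dynamics, we prove the weaker statement that the BV estimate fails for viscosities uniformly close to a constant (Theorem 12).

### 1.1 Some ideas from splitting and resonance theory

Writing a splitting scheme as a single equation with stretched time is due to Gyöngy and Krylov [10]. As in Friz and Oberhauser [8], we regard the clocks as a driving path and pass to limits under uniform convergence of this path. One argument then handles all three cases above.

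The instability has two stages. First, a shock dissipates entropy according to the clock $b$, while entropy flows into it according to the clock $a$. The mismatch leaves the shock as a wave train in another characteristic family. For a degenerate shock, this train has small amplitude but large variation.

Second, the train couples two further families that travel in opposite directions. Amplification by resonant triples was studied for large-variation data by Joly, Métivier and Rauch [13] and Young [17]. With opposite speeds the amplification feeds back on itself. This is the backward wave oscillator of optics [14]; see [7] for localized parametric resonance in wave equations. Here the resonant wave is produced by the approximation itself.

## 2 Two examples

Put $A(t)=\int_0^ta$ and $B(t)=\int_0^tb$. Moving the time origin to a minimum of $B(t)-t$, we can arrange that $B(t)\ge t$.

**Definition 1.** For $M\ge1$ and $\sigma>0$, let $\mathcal C(M,\sigma)$ be the set of pairs of measurable $1$-periodic functions $a,b:\mathbb R\to[0,M]$ of mean one such that $B(t)\ge t$ and $\|A-B\|_\infty\ge\sigma$.

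This set is compact under uniform convergence of $(A,B)$, which is the same as weak-$*$ convergence of $(a,b)$. We always take $h=N\varepsilon$ with $N$ fixed.

### 2.1 Periodic mollification

Let $b=2\cdot1_{[0,1/2)}$ and $a=2\cdot1_{[1/2,1)}$ on one period. This pair lies in $\mathcal C(2,1)$. In each period, (2) first convolves with $J_h=h^{-1}J(\cdot/h)$, where $J$ is the centred Gaussian density of variance $2/N$. It then solves (1) for time $h$.

For unequal steps, let $N$ be even and $0<\sigma<1$, and divide the period into $N$ cells. On the first half of each cell let $(a,b)=(0,2)$. On the second half let $b=0$, with $a=2(1+\sigma)$ in the first $N/2$ cells and $a=2(1-\sigma)$ in the others. This pair lies in $\mathcal C(4,\sigma/2)$ for every $N$. The kernel is now $\varepsilon^{-1}J(\cdot/\varepsilon)$ with $J$ Gaussian of variance $2$, and the steps are $(1\pm\sigma)\varepsilon$.

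### 2.2 Modulated viscosity

For $0<\sigma<1$, the pair $a=1$, $b=1+\sigma\sin2\pi t$ lies in $\mathcal C(2,\sigma/\pi)$.

The only consequence of $A\ne B$ that we need is the following.

**Lemma 2.** *If $(a,b)\in\mathcal C(M,\sigma)$, then $\beta_j:=\int_0^1e^{2\pi ijA}\,dB\ne0$ for some $j\ge1$.*

**Proof.** Otherwise the image of $dB|_{[0,1]}$ under $A$ is Lebesgue measure. Now $B(t)$ lies between the $dB$-measures of $\{A<A(t)\}$ and $\{A\le A(t)\}$, and both equal $A(t)$. Hence $A=B$. ∎

## 3 Shocks driven by two clocks

Let $U=(z,u,v,p,q)$ and

$$f(U)=\big(2z,\ \tfrac12zu^2,\ c,\ 3p+cq,\ cp-q\big),\qquad c:=v+u^2. \tag{3}$$

The Jacobian is block triangular, with eigenvalues $2$, $zu$, $1$ and $1\pm\sqrt{4+c^2}$. So the system is strictly hyperbolic on $\{|zu|<1\}$. We write $w=(p,q)$ and use the data

$$z=\kappa,\qquad u=-\delta\operatorname{sgn}x,\qquad v=-\delta^2,\qquad w=w_0. \tag{4}$$

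Then $z\equiv\kappa$, the component $u$ solves a Burgers equation, and $v$ and $w$ are found successively from linear equations.

Write $a_\eta(t)=a(t/\eta)$ and $A_\eta(t)=\eta A(t/\eta)$, and likewise for $b$. Then $|A_\eta(t)-t|\le\eta$ and $0\le B_\eta(t)-t\le\eta$. Set $\eta=1/N$ and measure $t,x$ in units of $N^2\varepsilon$. Equation (2) becomes

$$U_t+a_\eta f(U)_x=\eta^2b_\eta U_{xx}. \tag{5}$$

The first three components of (4) are unchanged by this scaling. All estimates in this section are uniform over $\mathcal C(M,\sigma)$.

Since $b$ may vanish, we obtain smoothing from the following observation. If $E,F,b,\ell\ge0$ satisfy $E'+bF\le\ell E$ and $F'\le\ell F$ on $[s,t]$, then

$$F(t)\int_s^tb\ \le\ E(s)\exp\Big(2\int_s^t\ell\Big). \tag{6}$$

To see this, multiply $F(t)\le e^{\int\ell}F(r)$ by $b(r)$ and integrate in $r$.

### 3.1 The shock layer

**Proposition 3.** *For $\theta\le\theta_0(M)$, the problem*

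$$\phi_t+a_\theta(\phi^2)_y=b_\theta\phi_{yy},\qquad\phi(0,y)=-\operatorname{sgn}y,$$

*has a global solution, odd and nonincreasing in $y$, with the following properties for all $n\ge1$.*

1. *$\tanh(|y|/3)\le|\phi|\le1$ and $\|\partial_y^n\phi(t)\|_\infty\le C_n\min(t,1)^{-n/2}$.*
2. *$|\partial_y^n\phi|\le C_ne^{-|y|/3}$ for $t\ge1$.*
3. *$\phi(t)\to-\tanh$ in $C^n$ as $(\theta,1/t)\to(0,0)$.*

**Proof.** We drop the index $\theta$. First take the smooth datum $-\tanh(y/\mu)$ with $\mu\le1$. The solution is odd and nonincreasing, satisfies $|\phi|\le1$, and stays smooth in $y$ as long as $\xi=-\phi_y$ is bounded.

For a general flux $F$ in place of $\phi^2$, the operator $\mathcal D=\partial_t+aF'(\phi)\partial_y-b\partial_y^2$ satisfies $\mathcal D\phi=0$ and $\mathcal D\xi=aF''\xi^2$. Hence, for any function $\Xi=\Xi(t,\phi)$,

$$\mathcal D(\xi-\Xi)=(aF''+b\,\Xi_{\phi\phi})(\xi+\Xi)(\xi-\Xi)+R,\qquad R=(aF''+b\,\Xi_{\phi\phi})\Xi^2-\Xi_t. \tag{7}$$

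By the maximum principle, $\Xi$ is a lower barrier for $\xi$ if $R\ge0$ and an upper barrier if $R\le0$.

For the lower bound take

$$\Xi=\frac{1-\phi^2}{2+2(B-A)(1-\phi^2)}.$$

Then $R=b\,\Xi^2(2+\Xi_{\phi\phi})\ge0$, because $\Xi_{\phi\phi}=-1+O(\theta)$. Also $\xi\ge\Xi$ at $t=0$. Thus $\xi\ge(1-\phi^2)/3$, which gives $|\phi|\ge\tanh(|y|/3)$.

For the upper bound take $\Xi=(4-\phi^2)\ell(t)^{-1/2}$ with $\ell(0)=\mu^2$. Then $R\le0$ if $\ell'\le12b-16a\sqrt\ell$. This holds for the solution of $\ell'=12b-1-K\ell$ with $K=64M^2$. Integrating by parts and using $0\le B(t)-t\le\theta$, we get

$$\ell(t)\ge(11/K-12\theta)(1-e^{-Kt}).$$

So the solution is global and $\xi\le C\min(t,1)^{-1/2}$.

The energies $E_n=\|\partial_y^n\phi\|_{L^2}^2$ satisfy

$$E_1\le2\|\xi\|_\infty,\qquad E_n'+2bE_{n+1}\le C_n\|\xi\|_\infty E_n.$$

Apply (6) with $s=t/2M$ if $t\le2$, so that $\int_s^tb\ge t/2$, and with $s=t-1$ otherwise. By induction, $E_n\le C_n\min(t,1)^{1/2-n}$, and (1) follows. Interpolation with $1-|\phi|\le2e^{-2|y|/3}$ gives (2). These bounds allow us to let $\mu\to0$. The limit is unique by $L^1$ contraction.

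For (3), let $\theta_k\to0$ and $t_k\to\infty$. A subsequence of $\phi(t_k+\cdot)$ converges to an odd solution $\psi$ of $\psi_t+(\psi^2)_y=\psi_{yy}$ on $\mathbb R^2$, with $\tanh(|y|/3)\le|\psi|\le1$. Start the Cole–Hopf transformation $\psi=-\Phi_y/\Phi$ at time $-T$, with $\Phi(-T,0)=1$. Then

$$\Phi(-T,y)=k_T\cosh y+O(e^{|y|/3}),\qquad 2e^{-3}\le k_T\le2.$$

Since $\Phi$ solves the heat equation, $\Phi(0,y)=k_Te^T\cosh y+O(e^{T/9+|y|/3})$. The ratio $\Phi(0,y)/\Phi(0,0)$ does not depend on $T$, so it equals $\cosh y$. Hence $\psi(0)=-\tanh$. Together with (1) and (2), this proves (3). ∎

### 3.2 The radiated wave

Fix $\delta,\rho\in(0,1]$; constants may now depend on them. For small $\eta$ put

$$\kappa=\frac{2\eta}{\rho\delta},\qquad\theta=\frac{\eta}{\rho^2},\qquad u(t,x)=\delta\,\phi\Big(\frac t{\rho^2},\frac x{\rho\eta}\Big).$$

This $u$ solves the second equation of (5). By the chain rule, $c=v+u^2$ satisfies $c(0)=0$ and

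$$c_t+a_\eta c_x-\eta^2b_\eta c_{xx}=g(t,x/\eta),\qquad g=b_\eta g_1+a_\eta g_2,$$

where

$$g_1(t,y)=-\frac{2\delta^2}{\rho^2}\,\phi_y^2\Big(\frac t{\rho^2},\frac y\rho\Big),\qquad g_2(t,y)=-\frac{4\delta^2}{3\rho^2}\,(\phi^3)_y\Big(\frac t{\rho^2},\frac y\rho\Big).$$

Let $\bar g_1,\bar g_2$ be the same functions with $\phi=-\tanh$. Then $\int\bar g_2=-\int\bar g_1=8\delta^2/(3\rho)$. Define

$$\Gamma_j=\beta_j\int\bar g_1(y)e^{-2\pi ijy}\,dy,\qquad\Sigma(x,\vartheta)=1_{x>0}\sum_{j\ne0}\Gamma_j\,e^{-4\pi^2j^2x}e^{2\pi ij\vartheta}. \tag{8}$$

The $\Gamma_j$ decay exponentially and $\Gamma_{-j}=\overline{\Gamma_j}$. If $\beta_j\ne0$, then $|\Gamma_j|\sim8\delta^2|\beta_j|/(3\rho)\to\infty$ as $\rho\to0$.

**Proposition 4.** *Let $T_\eta=\eta^{-5}$.*

1. *For fixed $\eta$, $T$ and $n\ge0$, we have $\|\partial_x^nc(t)\|_\infty\le C(\eta,T,n)\,t^{-n/2}$ on $(0,T]$.*
2. *For $t\ge T_\eta$ and $n\ge0$, we have $\eta^{n-1}|\partial_x^nc|\le C_n\big((1+|x|)^{-n/2}+\eta\big)$.*
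3. *Let $\eta\to0$, let the clocks converge to a pair in $\mathcal C(M,\sigma)$, and let $\Sigma$ be defined by the limiting pair. For $n=0,1$,*
$$\eta^{n-1}\partial_x^nc(t,x)-(\partial_\vartheta^n\Sigma)\Big(x,\frac{x-A_\eta(t)}\eta\Big)\to0,$$
*uniformly for $t\ge T_\eta$ and $x$ in compact subsets of $\mathbb R\setminus\{0\}$.*

**Proof.** With $H_\tau=e^{\tau\partial_y^2}$, Duhamel's formula reads

$$\eta^n\partial_x^nc(t,x)=\int_0^t\big(\partial_y^nH_{B_\eta(t)-B_\eta(s)}\,g(s)\big)\Big(\frac{x-A_\eta(t)+A_\eta(s)}\eta\Big)ds. \tag{9}$$

Proposition 3 gives $\|g(s)\|_{L^1}\le C\min(s,1)^{-1/2}$ and $\|\partial_y^ng(s)\|_\infty\le C\min(s,1)^{-1-n/2}$. Split the integral at $s=t/2M$. Use the first bound and the heat kernel before that time, and the second bound after it. This proves (1).

Let $t\ge T_\eta$. The part $s\le1$ of (9) is $O(t^{-1/2})=O(\eta^2)$. For $s\ge1$, put $\tau=t-s$. By Proposition 3(2), the integrand is bounded by

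$$C(1+\tau)^{-(n+1)/2}\exp\Big(-\frac{|x-\tau|}{C\eta\sqrt{1+\tau}}\Big). \tag{10}$$

Where $|x-\tau|\le(1+|x|)/2$, the quantities $1+\tau$ and $1+|x|$ are comparable, so this range contributes at most $C\eta(1+|x|)^{-n/2}$. Elsewhere the exponent is at most $-\sqrt{1+|x|+\tau}/(C\eta)$. This proves (2). The same bound proves (3) for $x<0$.

For $x>0$, substitute $s=\eta r$ in (9). The argument becomes $\vartheta+A(r)$ with $\vartheta=(x-A_\eta(t))/\eta$. Shift $r$ by an integer so that $\vartheta\in[0,1]$. By (10), large $|r|$ contribute uniformly little. For bounded $r$, the heat time is $x+O(\eta)$, and $g_i(s)\to\bar g_i$ in $W^{1,1}$ by Proposition 3. Hence $\eta^{n-1}\partial_x^nc$ differs by $o(1)$ from the $n$-th $\vartheta$-derivative of

$$\int_{\mathbb R}(H_x\bar g_1)(\vartheta+A(r))\,dB(r)+\int_{\mathbb R}(H_x\bar g_2)(\vartheta+A(r))\,dA(r),$$

with the limiting clocks. The second term equals $\int\bar g_2$. The first is $1$-periodic in $\vartheta$, with mean $\int\bar g_1$ and $j$-th Fourier coefficient $\Gamma_je^{-4\pi^2j^2x}$. Their sum is $\Sigma$. ∎

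## 4 Divergence

It remains to study the linear system

$$p_t+a_\eta(3p+cq)_x=\eta^2b_\eta p_{xx},\qquad q_t+a_\eta(cp-q)_x=\eta^2b_\eta q_{xx}. \tag{11}$$

Let $m(x)=1/\cosh x$, so that $|m'|,|m''|\le m$. We work in $X=L^2(m\,dx;\mathbb C^2)$, with norm $\|\cdot\|$. Integration by parts gives

$$\frac d{dt}\|w\|^2+2b_\eta\|\eta w_x\|^2\le\big(a_\eta(3+\|c\|_\infty)+M\eta^2\big)\|w\|^2-2a_\eta\operatorname{Re}\int c_x\,p\bar q\,m\,dx. \tag{12}$$

By Proposition 4(1), $\|c_x\|_\infty$ is locally integrable in time. So (11) is well posed in $X$ and in $L^2$. Differentiating the equation and using (6) shows that solutions are smooth in $x$ for $t>0$.

The last term of (12) is handled by a simple case of compensated compactness [16].

**Lemma 5.** *Let $0\le\alpha_n\le M$ have primitives $\mathcal A_n(t)\to t$ uniformly on $[0,T]$. Let $F_n,G_n$ be bounded and equicontinuous in $C([0,T];L^2_{\rm loc})$, converging weakly at each time to $F,G$. Let $e_n\to e$ in $C[0,T]$, and let $\Psi$ be bounded with compact support. Then*

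$$\iint\alpha_ne_n(t)\Psi(x)F_n(t,x-3\mathcal A_n)\overline{G_n(t,x+\mathcal A_n)}\,dx\,dt\to\iint e(t)\Psi(x)F(t,x-3t)\overline{G(t,x+t)}\,dx\,dt.$$

**Proof.** By equicontinuity it suffices to treat a time interval $I$ on which $F_n,G_n,e_n$ do not depend on $t$. In the variables $y=x-3\mathcal A_n$ and $y'=x+\mathcal A_n$, the integral is the pairing of $F_n(y)\overline{G_n(y')}$ with

$$\tfrac14e_n\,\Psi\Big(\frac{y+3y'}4\Big)\,1\Big\{\frac{y'-y}4\in\mathcal A_n(I)\Big\}.$$

These kernels have uniformly bounded supports and converge in $L^2$. The tensor products converge weakly. ∎

### 4.1 The envelope system

Fix $\delta$ and a reference pair $(a^0,b^0)\in\mathcal C(M,\sigma)$, and let $\Gamma_j$ be given by (8) for this pair. For $j\ne0$ put $k=\pi j$ and $G_j(x)=k\,\Gamma_j1_{x>0}e^{-4k^2x}$. Consider

$$\partial_tP_j+3\partial_xP_j+k^2P_j=-iG_jQ_j,\qquad\partial_tQ_j-\partial_xQ_j+k^2Q_j=i\overline{G_j}P_j. \tag{13}$$

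This defines a semigroup $e^{t\mathcal L}$ acting on $W=(P_j,Q_j)_{j\ne0}$ in $\mathcal H=\ell^2(\mathbb Z\setminus\{0\};X)$.

**Proposition 6.** *If $\rho$ is small, there are $3<\gamma_1<\gamma_2<4$ and a nonzero projection $\Pi$ of finite rank with the following properties. It commutes with $e^{t\mathcal L}$, it involves only finitely many $j$, and for $t\ge0$*

$$\|e^{t\mathcal L}(1-\Pi)\|\le Ce^{\gamma_1t},\qquad\|e^{t\mathcal L}\Pi W\|\ge C^{-1}e^{\gamma_2t}\|\Pi W\|. \tag{14}$$

**Proof.** Choose $j$ by Lemma 2 and put $\omega=k^2+4$. Take $\rho$ so small that $|G_j|\ge5e^{2\omega}$ on $(0,1)$. After multiplying $Q_j$ by a constant of modulus one, the right sides of (13) become $|G_j|Q_j$ and $|G_j|P_j$. This system preserves order. Define

$$P^*=1_{(0,1)}e^{-\omega x/3}\sin\tfrac{\pi x}2,\qquad Q^*=1_{(0,1)}e^{\omega x}\cos\tfrac{\pi x}2.$$

In the sense of distributions,

$$3P^*_x+\omega P^*\le5Q^*,\qquad-Q^*_x+\omega Q^*\le2e^{4\omega/3}P^*,$$

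since both jumps contribute negative masses. Hence $e^{4t}(P^*,Q^*)$ is a subsolution, and the spectral radius of $e^{\mathcal L}$ is at least $e^4$.

Solutions of (13) satisfy

$$\frac d{dt}\|W\|^2\le3\|W\|^2+4\sum_j\Big|\int G_jQ_j\overline{P_j}\,m\,dx\Big|.$$

Suppose $\|W^n(0)\|\le1$ and $W^n(0)\rightharpoonup0$. The coefficients $G_j(x)$ tend to zero uniformly as $|j|+|x|\to\infty$. So Lemma 5, applied to absolute values of the integrals above by inserting their phases after passing to short time intervals, or more simply to the signed terms $4\operatorname{Re}\int(-iG_jQ_j\overline{P_j})m$ from which they arise, shows that the coupling contributes $o(1)$ over $[0,1]$. Thus $\limsup\|W^n(1)\|\le e^{3/2}$, and the essential norm of $e^{\mathcal L}$ is at most $e^{3/2}$.

Outside the disc of radius $e^{3/2}$, the spectrum therefore consists of isolated eigenvalues of finite multiplicity. Choose an annulus $e^{\gamma_1}\le|\zeta|\le e^{\gamma_2}$ free of spectrum, and let $\Pi$ be the Riesz projection for its exterior. For large $|j|$, the $j$-th block of $e^{\mathcal L}$ has norm at most $e^2$, so $\Pi$ vanishes on it. ∎

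We fix such a $\rho$.

### 4.2 Passage to the envelopes

For $j\in\mathbb Z$ define

$$p_j=p\,e^{-i\pi j(x-3A_\eta(t))/\eta},\qquad q_j=q\,e^{i\pi j(x+A_\eta(t))/\eta},\qquad L_tw=\Pi\,(p_j,q_j)_{j\ne0}.$$

Only finitely many $j$ enter $L_t$, so the operators $L_t:X\to\mathcal H$ are uniformly bounded.

**Proposition 7.** *There is $C_1$, and for each $T\ge1$ there is $C_T\ge1$, such that the following holds for every $\mu>0$. If $\eta$ is small enough and $(a,b)$ is close enough to $(a^0,b^0)$, then every solution of (11) satisfies*

$$\|L_{s+t}w(s+t)\|\ge C_1^{-1}e^{\gamma_2t}\|L_sw(s)\|-\mu\|w(s)\|, \tag{15}$$

$$\|w(s+t)\|\le C_1e^{\gamma_1t}\|w(s)\|+C_T\|L_sw(s)\| \tag{16}$$

*for all $s\ge T_\eta$ and $T\le t\le2T$.*

**Proof.** Consider any sequence with $\eta\to0$, clocks tending to $(a^0,b^0)$, starting times $s\ge T_\eta$, and $\|w(s)\|=1$. We suppress the sequence index and measure time from $s$, keeping the original phases. By (12) and Proposition 4(2), $\|w\|$ is bounded on $[0,2T]$.

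*Step 1: the limit equations.* For $\psi\in C_c^\infty(\mathbb R)$ and $k=\pi j$, equation (11) gives

$$\frac d{dt}\int p_j\psi=\int(3a_\eta\psi'-k^2b_\eta\psi)p_j-ika_\eta\int\frac c\eta\,q\,e^{-ik(x-3A_\eta)/\eta}\psi+O(\eta),$$

$$\frac d{dt}\int q_j\psi=\int(-a_\eta\psi'-k^2b_\eta\psi)q_j+ika_\eta\int\frac c\eta\,p\,e^{ik(x+A_\eta)/\eta}\psi+O(\eta).$$

The right sides are bounded. So, along a subsequence, each $(p_j,q_j)$ converges weakly in $X$, uniformly in time, to some $(P_j,Q_j)$. Different modulations are asymptotically orthogonal. Bessel's inequality therefore gives $\|W_0\|\le1$ for $W_0=(P_j(0),Q_j(0))_{j\ne0}$.

By Proposition 4 and dominated convergence, we may replace $c/\eta$ by the series $\Sigma$. Its $l$-th term produces the products

$$a_\eta e^{4\pi i(j-l)A_\eta/\eta}\,q_{2l-j}\qquad\text{and}\qquad a_\eta e^{4\pi i(j+l)A_\eta/\eta}\,p_{-2l-j}$$

in the first and second equation respectively. We have $a_\eta,b_\eta\rightharpoonup1$. For integers $n\ne0$, we have $a_\eta e^{4\pi inA_\eta/\eta}\rightharpoonup0$, because its primitive is $O(\eta)$. Only $l=j$ survives in the first equation and only $l=-j$ in the second, so the limits solve (13). Since $\Pi$ has finite rank, $L_{s+t}w(s+t)\to e^{t\mathcal L}\Pi W_0$ in norm, uniformly in $t$.

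*Step 2: the energy.* By Proposition 4(2), there is $R$ such that $|c_x|\le1$ for $|x|\ge R$ and small $\eta$. Put $e_\eta(t)=\exp(-\int_0^t(4a_\eta+1))$, which tends to $e^{-5t}$. Then (12) gives

$$e_\eta(t)\|w(t)\|^2\le1-2\operatorname{Re}\int_0^t\!\!\int_{-R}^Re_\eta a_\eta\,c_x\,p\bar q\,m\,dx\,dr. \tag{17}$$

The times $r\le\tau$ contribute $O(\tau)$ to this integral.

To treat $r\ge\tau$, let $E_n=\sum_{l\le n}\|(\eta\partial_x)^lw\|^2$. Differentiating (11) and using Proposition 4(2) gives $E_n'+b_\eta E_{n+1}\le C_nE_n$. By (6), $E_2\le C(\tau,T)$ on $[\tau,2T]$. Hence $(\partial_t+3a_\eta\partial_x)p_j$ and $(\partial_t-a_\eta\partial_x)q_j$ are bounded in $L^2_{\rm loc}$ there. Lemma 5 thus applies to $p_j,q_j$ in their moving frames, and also to $|p|,|q|$ along a further subsequence.

Applied to $|p|,|q|$, it shows that a thin strip around $x=0$ contributes arbitrarily little to (17). Outside this strip, Proposition 4(3) lets us replace $c_x$ by $\partial_\vartheta\Sigma$, and

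$$\partial_\vartheta\Sigma\cdot p\bar q=\sum_{j\ne0}2iG_j\,p_{-j}\overline{q_{-j}},\qquad\sum_j\|G_j\|_\infty<\infty.$$

Apply Lemma 5 to each term, then shrink the strip and let $\tau\to0$. We obtain

$$\limsup\|w(t)\|^2\le e^{5t}\Big(1+C\int_0^te^{-5r}\|e^{r\mathcal L}W_0\|^2dr\Big),$$

with $C$ independent of $T$. The same bound holds along times converging to $t$, since the inner integral in (17) is bounded. By (14) and $2\gamma_1>5$,

$$\limsup\|w(t)\|\le C'e^{\gamma_1t}+C_T\|\Pi W_0\|,$$

with $C'$ independent of $T$.

Take $C_1$ larger than $C'$ and than the constant in (14). Then no sequence of the kind considered can violate (15) or (16), which proves the proposition. ∎

### 4.3 The main theorem

**Theorem 8.** *Let $f$ be the flux (3), and let $M\ge1$ and $\sigma,\delta_0>0$. There is $N_0$ such that, for every $N\ge N_0$ and every $(a,b)\in\mathcal C(M,\sigma)$, there is a datum $\bar U$ with*

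$$\|\bar U\|_\infty+\mathrm{TV}(\bar U)\le\delta_0$$

*and the following properties.*

1. *For every $\varepsilon>0$, problem (2) with $h=N\varepsilon$ has a global solution $U^\varepsilon$. It is smooth in $x$ for $t>0$ and stays in the region of strict hyperbolicity.*
2. *For every $t_0>0$ there is $\varepsilon_0>0$ such that*
$$\|U^\varepsilon(t)\|_{L^1(-1,1)}\ge\exp\Big(\frac t{N^2\varepsilon}\Big)\qquad\text{for all }t\ge t_0,\ \varepsilon\le\varepsilon_0.$$

*In particular, $\mathrm{TV}(U^\varepsilon(t))\to\infty$ for every $t>0$, and no subsequence converges in $L^1_{\rm loc}$.*

**Proof.** By compactness, it suffices to find $N_0$ for clocks near a given $(a^0,b^0)$. Use the data (4) with $\delta=\min(\delta_0,1)/10$ and $\rho$ as in Proposition 6. For large $N=1/\eta$ we have $\kappa\le\delta$. Part (1) then holds for every $w_0\in C_c^\infty$, by Section 3 and the discussion of (11).

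*An invariant cone.* Choose $\gamma_1<\gamma_1'<\gamma_2'<\gamma_2$. Then choose $T$ such that, for $t\ge T$,

$$C_1e^{\gamma_1t}\le\tfrac12e^{\gamma_1't},\qquad C_1^{-1}e^{\gamma_2t}\ge2e^{\gamma_2't}.$$

Apply Proposition 7 with $\mu=1/(2C_T)$, and define the open cones

$$K_s=\{w\in X:\|L_sw\|>\mu\|w\|\}.$$

They are nonempty for small $\eta$. Indeed, take a unit vector $W$ in the range of $\Pi$, undo the modulations in its components, and add them up. By the Riemann–Lebesgue lemma, the resulting $w$ has $\|w\|\to1$ and $L_sw\to W$.

Let $s\ge T_\eta$ and $T\le t\le2T$. Inequalities (15) and (16) give

$$w(s)\in K_s\ \Longrightarrow\ w(s+t)\in K_{s+t}\ \text{ and }\ \|L_{s+t}w(s+t)\|\ge e^{\gamma_2't}\|L_sw(s)\|, \tag{18}$$

$$w(s)\notin K_s\ \Longrightarrow\ \|w(s+t)\|\le e^{\gamma_1't}\|w(s)\|. \tag{19}$$

By iteration, (18) holds for all $t\ge T$.

Approximating the finitely many functionals that define $\Pi$ by bounded, compactly supported ones, we find $R'$ such that

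$$\|L_tw\|\le\tfrac\mu2\|w\|+C\|w\|_{L^1(-R',R')}.$$

Consequently

$$\|L_tw\|\le2C\|w\|_{L^1(-R',R')}\qquad\text{for }w\in K_t. \tag{20}$$

*A datum independent of $\varepsilon$.* Fix $\eta$ and the clocks. The solution map of (11) from time $0$ to time $T_\eta$ has dense range in $X$, by Lemma 13 in Appendix A. Polynomials are dense in $X$, since $m$ decays exponentially. So some polynomial datum reaches $K_{T_\eta}$, and by (18) its solution grows at rate at least $\gamma_2'$.

It follows that some monomial datum $x^de$, with $e$ a coordinate vector, reaches $K_{s_*}$ at a time $s_*\ge T_\eta$. Otherwise (19) would bound the growth rate of every monomial, and hence of every polynomial, by $\gamma_1'$.

Let $\chi\in C_c^\infty$ equal $1$ near $0$. Put $w_0=\alpha x^d\chi(x)e$, with $\alpha>0$ so small that $\bar U$ has the required size. With $\lambda=N^2\varepsilon$ we have $w^\varepsilon(t,x)=w(t/\lambda,x/\lambda)$, where $w$ solves (11) with datum

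$$\alpha\lambda^d\,x^d\chi(\lambda x)e.$$

As $\lambda\to0$, $x^d\chi(\lambda x)e\to x^de$ in $X$. Since $K_{s_*}$ is an open cone, for small $\lambda$ we get $w(s_*)\in K_{s_*}$ and $\|L_{s_*}w(s_*)\|\ge C^{-1}\lambda^d$. For $t\ge t_0$ and small $\lambda$, (18) and (20) now give

$$\|w^\varepsilon(t)\|_{L^1(-1,1)}\ge\lambda\,\|w(t/\lambda)\|_{L^1(-R',R')}\ge C^{-1}\lambda^{d+1}e^{3t/\lambda}\ge e^{t/\lambda}.$$

This is (2). Finally, $w^\varepsilon(t)$ vanishes at infinity, so its total variation dominates its supremum. ∎

## 5 Applications

The first three examples concern the flux (3) and an arbitrary $\delta_0>0$. By divergence we mean that the $L^1(-1,1)$ norm tends to infinity at every positive time.

**Example 9 (Periodic mollification).** Let $J$ be a centred Gaussian density of sufficiently small variance, depending on $\delta_0$. By Section 2.1, there is a datum of variation at most $\delta_0$ for which the scheme with $t_k=kh$ and $J_h=h^{-1}J(\cdot/h)$ diverges. The datum is mollified at time $0$, and the solution is classical between any two restarts. So there is no smallness threshold, independent of the kernel, below which the expectation in [6] holds.

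**Example 10 (A fixed kernel).** Fix the Gaussian $J$ of variance $2$ and any $0<\sigma<1$. The constant $N_0$ is uniform over $\mathcal C(4,\sigma/2)$, so Theorem 8 applies to the second scheme of Section 2.1. Hence mollification by $\varepsilon^{-1}J(\cdot/\varepsilon)$, with a suitable periodic pattern of steps $(1\pm\sigma)\varepsilon$, diverges for a datum of variation at most $\delta_0$.

**Example 11 (Vanishing viscosity).** For any $0<\sigma<1$ and all large $N$, the solutions of

$$U_t+f(U)_x=\varepsilon\Big(1+\sigma\sin\frac{2\pi t}{N\varepsilon}\Big)U_{xx}$$

diverge for a datum of variation at most $\delta_0$. For $\sigma=0$ and small $\delta_0$, they converge by [5].

The first stage of the instability, the radiation from the shock, does not need a specially chosen flux. Let $\lambda_k$ be the eigenvalues of $Df$, with dual bases of eigenvectors $r_k,l_k$.

**Theorem 12.** *Let $f$ be smooth and strictly hyperbolic near $U^*$. Suppose that, for some $j\ne i$,*

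$$l_i\cdot D^2f(r_i,r_i)\ne0\quad\text{and}\quad l_j\cdot D^2f(r_i,r_i)\ne0\quad\text{at }U^*.$$

*Let $0<\sigma<1/2$ and $K>0$. There are viscous shock profiles $\bar U$ near $U^*$, of arbitrarily small variation, together with times $T$ and smooth functions $\nu$ with $|\nu-1|\le\sigma$, such that the solution of*

$$U_t+f(U)_x=\nu(t)U_{xx},\qquad U(0)=\bar U,$$

*satisfies $\mathrm{TV}(U(T))\ge K\,\mathrm{TV}(\bar U)$.*

The hypotheses say that the $i$-th field is genuinely nonlinear and that its integral curve is curved at $U^*$. They hold for isentropic gas dynamics, $v_t-u_x=0$, $u_t+p(v)_x=0$, whenever $p'<0$ and $p''\ne0$. The proof is in Appendix B.

## A Appendix: Backward uniqueness

We adapt the classical Dirichlet quotient argument [2] to a viscosity that may vanish.

**Lemma 13.** *For every $T>0$, the map $w(0)\mapsto w(T)$ defined by (11) has dense range in $X$.*

**Proof.** Since $L^2$ is dense in $X$, it suffices to show that the $L^2$ adjoint is injective. After time reversal, the adjoint equation is

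$$\psi_t=\mathcal M\psi_x+\nu(t)\psi_{xx},$$

where $\mathcal M$ is bounded and symmetric, $\nu\ge0$ is bounded, and $\ell=\|\mathcal M_x\|_\infty$ is integrable. With $E=\|\psi\|_{L^2}^2$ and $F=\|\psi_x\|_{L^2}^2$,

$$|E'+2\nu F|\le\ell E,\qquad F'+2\nu\|\psi_{xx}\|_{L^2}^2\le\ell F.$$

Suppose that $E(0)>0$ and that $E$ first vanishes at $t_*$. If $\nu=0$ a.e. on $[0,t_*]$, the first inequality gives a contradiction. Otherwise $\int\nu F<\infty$ implies $F(t_1)<\infty$ for some $t_1<t_*$. Since $F^2\le E\|\psi_{xx}\|_{L^2}^2$, we have $(F/E)'\le2\ell F/E$ on $[t_1,t_*)$. Thus $F/E$ is bounded there, so $\log E$ is bounded below. This is again a contradiction. ∎

## B Appendix: Genuinely nonlinear systems

We prove Theorem 12. As in [1], we add up oscillations emitted on many dyadic scales. The error is controlled by Goodman's weighted energy method [9].

Fix an integer $n$ and a nonzero $\chi\in C_c^\infty(1,2)$ with $0\le\chi\le1$. For small $\delta$ put

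$$\omega_l=2^{-l}\delta^2,\qquad T=2\omega_n^{-2},\qquad\zeta(r)=\sum_{l=1}^n\chi(\omega_l^2r)\sin(\omega_lr),\qquad\nu(t)=1+\sigma\zeta(T-t).$$

The summands of $\zeta$ have disjoint supports. Constants $C,\alpha>0$ are independent of $n$ and $\delta$, while $C_n$ and $O_n$ may depend on $n$. We modify $f$ away from $U^*$ so that its derivatives are bounded. Step 2 shows that the solution does not see this change.

**Step 1: an approximate solution.** Normalize $l_i\cdot D^2f(r_i,r_i)=2$ at $U^*$. We use the centre manifold description of weak shocks [15]. There are $i$-shock profiles of every small strength near $U^*$. Their orbits are curves whose derivatives, up to any fixed order, are bounded independently of the strength, and whose tangents differ from $r_i(U^*)$ by the order of the strength.

Take such a profile from $U_-$ to $U_+$, and pass to the frame in which it is stationary. Let $(\mu_k,\rho_k)$ be the $k$-th eigenpair of $Df(U_+)$ for $k>i$, and of $Df(U_-)$ for $k<i$. Put $\rho_i=r_i(U^*)$, and let $(\ell_k)$ be the dual basis. Choose the strength so that the orbit can be written as $\Phi(s)$, $|s|\le\delta$, with $\ell_i\cdot\Phi'=1$ and $\Phi(\pm\delta)=U_\mp$.

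The profile equation says that $f(\Phi)-f(U_-)=\varphi\,\Phi'$ for a scalar function $\varphi$ with $\varphi(\pm\delta)=0$. Differentiating twice and applying $\ell_i$ and $\ell_j$ gives

$$\varphi''=2+O(\delta),\qquad\ell_j\cdot\Phi''=2\gamma+O(\delta),\qquad\gamma=-\frac{l_j\cdot D^2f(r_i,r_i)}{2(\lambda_j-\lambda_i)}(U^*)\ne0.$$

Let $g$ be $\ell_j\cdot\Phi$ minus its affine interpolant at $\pm\delta$. Then $g=(\gamma+O(\delta))\varphi$.

Let $s(t,x)$ solve $s_t+\varphi(s)_x=\nu s_{xx}$, starting from the profile $s_x=\varphi(s)$. Centre it so that the conserved integral $\int(s+\delta\operatorname{sgn}x)\,dx$ vanishes. By (7), $|\varphi|/2\le-s_x\le2|\varphi|$. The zero of $s$ therefore stays within $C/\delta$ of the origin, and

$$|s+\delta\operatorname{sgn}x|\le C\delta e^{-\alpha\delta|x|},\qquad|s_x|\le C\delta^2e^{-\alpha\delta|x|}.$$

A direct computation gives

$$\Phi(s)_t+f(\Phi(s))_x-\nu\Phi(s)_{xx}=\sum_{k\ne i}S_k\rho_k,\qquad S_k=(\ell_k\cdot\Phi'')\,s_x(\varphi-\nu s_x),$$

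and $|S_k|\le C\delta^4e^{-\alpha\delta|x|}$. Let $v_k$ solve

$$\partial_tv_k+\mu_k\partial_xv_k-\nu\partial_x^2v_k=-S_k,\qquad v_k(0)=0.$$

For $\mu_k>0$, compare $v_k$ with $\pm C\delta^3\int_{-\infty}^{\delta x}\operatorname{sech}(\alpha y)\,dy$; for $\mu_k<0$, use the reflected function. This gives $|v_k|\le C\delta^3$, with an extra factor $e^{-\alpha\delta|x|}$ where $\mu_kx<0$. Also $\|v_k\|_{L^1}\le CT\delta^3\le C_n/\delta$.

The function $U^a=\Phi(s)+\sum_kv_k\rho_k$ solves the viscous system up to the error $\mathcal R_x$, where $\mathcal R=f(U^a)-f(\Phi)-\sum_k\mu_kv_k\rho_k$. By the choice of $\rho_k$,

$$|\mathcal R|\le C\delta^4e^{-\alpha\delta|x|}+C|v|^2,\qquad\big\||v|^2\big\|_{L^2}\le C_n\delta^4.$$

**Step 2: the error.** In this step $\|\cdot\|$ denotes the $L^2$ norm. Write $U=U^a+W_x$, where $W(0)=0$ and

$$W_t+Df(\Phi)W_x-\nu W_{xx}=-\mathcal R+O(\delta^3|W_x|+|W_x|^2).$$

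Let $H(s)=\sum_kh_k(s)\,l_k\otimes l_k$, evaluated at $\Phi(s)$, with $h_k=\exp(\Lambda s\operatorname{sgn}(k-i))$. The matrix $H\,Df$ is symmetric. With $W_k=l_k\cdot W$, its $s$-derivative satisfies

$$(H\,Df)'W\cdot W\ge(2-C\delta)W_i^2+\alpha\Lambda\sum_{k\ne i}W_k^2-C\delta|W|^2-C|W|\sum_{k\ne i}|W_k|.$$

So it is uniformly positive definite for a fixed large $\Lambda$ and small $\delta$.

Differentiate $\mathcal E=\int HW\cdot W\,dx$. Convection contributes at most $-\alpha\int|s_x||W|^2$, and diffusion contributes at most $-\alpha\|W_x\|^2$. The remaining terms with derivatives of $H$ are bounded by $C\int(s_x^2|W|^2+|s_x||W||W_x|)$, after inserting $s_t=(\nu s_x-\varphi)_x$ and integrating by parts. They can be absorbed. The residual contributes at most

$$C\delta^3\|W\|^{1/2}\|W_x\|^{1/2}+C_n\delta^4\|W\|.$$

Hence, as long as $\|W\|_\infty$ stays below a small constant,

$$\mathcal E'+\alpha\|W_x\|^2\le C_n\delta^4(1+\mathcal E).$$

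Since $T=C_n\delta^{-4}$, this gives $\|W(t)\|^2+\int_0^t\|W_x\|^2\le C_n$.

Next differentiate the equation for $W$, and use a scalar product in which $Df(U^*)$ is symmetric. The Gagliardo–Nirenberg inequality gives

$$\frac d{dt}\|W_x\|^2\le C\big(\delta^2\|W_x\|^2+\|W_x\|^6+\|\mathcal R\|^2\big),\qquad\|\mathcal R\|^2\le C_n\delta^7.$$

As long as also $\|W_x\|^2\le\delta$, we obtain $\|W_x\|\le C_n\delta$, and thus $\|W\|_\infty\le C_n\delta^{1/2}$. For small $\delta$, both provisional bounds therefore persist up to time $T$. Duhamel's formula over unit time intervals gives $\|W_x\|_\infty\le C_n\delta$, so $U$ stays near $U^*$.

**Step 3: the variation.** Write $\mu=\mu_j$. Let $\psi$ solve $\psi_t+\mu\psi_x+\nu\psi_{xx}=0$ backward from $\psi(T,x)=\zeta(x/\mu)$. Then $|\partial_x^k\psi|\le C_n\delta^{2k}$.

Put $r=T-t$, so that $\int_t^T\nu=r+O_n(\delta^{-2})$. Each wave packet in $\psi(T)$ has frequency $\pm\omega_l/\mu$ and frequency spread $O(\delta^4)$. Solving by Fourier transform gives

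$$\psi_{xt}(t,0)=Z(t)+O_n(\delta^6),\qquad Z(t)=\frac1\mu\sum_l\omega_l^2\chi(\omega_l^2r)e^{-\omega_l^2r/\mu^2}\sin(\omega_lr).$$

Define $G(t)=\int g(s)\,dx$ and $I(t)=\int x(s+\delta\operatorname{sgn}x)\,dx$. Then $|G|\le C\delta$ and $|I|\le C/\delta$. The equation for $s$ gives

$$G'=\int S_j\,dx,\qquad I'=2\delta\nu+\int\varphi(s)\,dx.$$

Hence $G=\gamma(I'-2\delta\nu)+O(\delta^2)$.

We now use duality. Replacing $\psi_x(t,x)$ by $\psi_x(t,0)$ costs $O_n(\delta^2)$, so an integration by parts in time yields

$$\int v_j(T)\psi_x(T)\,dx=-\int_0^T\!\!\int S_j\psi_x\,dx\,dt=\int_0^TGZ\,dt+O_n(\delta^2).$$

The two terms of $G$ contribute as follows:

$$\Big|\int I'Z\,dt\Big|\le\frac C\delta\int|Z'|\,dt\le C\delta,\qquad\int\nu Z\,dt=\frac{\sigma n}{2\mu}\int\chi(r)^2e^{-r/\mu^2}dr+O_n(\delta^2).$$

The rest of $\ell_j\cdot U(T)$ is $\ell_j\cdot\Phi(s)+\ell_j\cdot W_x$. Tested against $\psi_x(T)$, the first term gives at most $C\delta$, and the second at most $C\|W\|\,\|\psi_{xx}(T)\|\le C_n\delta^2$. Since $|\psi(T)|\le1$, we conclude that

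$$\mathrm{TV}(U(T))\ge(\alpha\sigma n-C)\delta-C_n\delta^2,\qquad\mathrm{TV}(\bar U)\le C\delta.$$

Choose first $n$ large and then $\delta$ small. ∎
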